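\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{M5-brane Defects and Fractional QHE \\ in $AdS_4\times$Tri-Sasaki/$\mathcal{N}=3$ SCFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Hall conductivity of a probe M5-brane defect wrapped on a Seifert 3-manifold in $AdS_4\times Y_7$, for any worldvolume flux and at any temperature. It consists of a term of order $N$, which we evaluate in closed form on the tri-Sasaki Eschenburg spaces, and a fractional term fixed by the Euler number of the cycle. Supersymmetric defects realize every filling fraction $1/d$ in $N(1,1)$ and every positive rational filling fraction in the Eschenburg spaces. We also obtain the complete bosonic spectrum for an arbitrary minimal 3-cycle. It does not depend on the flux, and all of these defects are perturbatively stable.
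\end{abstract}

\maketitle

\paragraph*{INTRODUCTION}---
The ABJM theory~\cite{ABJM} and its $\mathcal{N}=3$ flavored versions~\cite{HK,GJ,HLT,FT} allow the edge states of the Quantum Hall Effect (QHE) to be studied at strong coupling. In~\cite{FLRT}, a D4-brane on $AdS_3\times\mathbb{CP}^1$ was shown to describe an edge with filling fraction $\nu=1/k$. Fujita~\cite{Fujita} treated an M5-brane on $AdS_3\times S^3$ in $AdS_4\times N(1,1)$, found $\nu=1$, and checked the Breitenlohner-Freedman (BF) bound for one fluctuation. The M5-brane on $S^3/\mathbb{Z}_2$ was left open there. In both works, the electric field is that of the worldvolume gauge field, and no flux threads the internal cycle.

Several related results are known. M5-branes on associative 3-cycles are supersymmetric for any worldvolume flux~\cite{Yamaguchi}. The spectrum with flux was computed for the round $S^3\subset S^7$~\cite{ARR,Fiol,BCT}, and actions of M5-branes on Sasakian 3-cycles were recently obtained by localization~\cite{Probe}. Hall states of the 3-dimensional bulk were constructed from fractional branes and D6-branes~\cite{HLT,Bea}. Hierarchical fractions were obtained in a different, generally non-supersymmetric, orbifold model~\cite{FLRT}. To our knowledge, the response of an M5-brane defect to a conserved current of the ambient theory has not been determined for general cycles and fluxes, nor has its full spectrum.

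Here we solve both problems in the classical probe approximation, which is also that of~\cite{Fujita}. Let a circle isometry of $Y$ act on the wrapped cycle $\Sigma$ with Euler number $e$, and let $n$ of the $N$ M2-branes end on the M5-brane. We show that the Hall conductivity of the corresponding current jumps across the defect by $\kappa/2\pi$, where
\be
\kappa=8\pi^2N\int_\Sigma\omega_3-\nu\,n^2,\qquad \nu=\frac1e .
\label{MAIN}
\ee
The 3-form $\omega_3$ is defined in \eqref{DESC}. The fraction of~\cite{Fujita} is the case $e=1$. We then find supersymmetric defects with any positive rational $\nu$, and show that none of their bosonic modes violates the BF bound.

Two of our tools have precedents. Descent equations for the volume form are used for anomalies of brane theories in~\cite{BPT,BBMN}. The metric independence of the tangential momentum of an M5-brane is visible in its Hamiltonian constraints~\cite{BST}.

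We proceed in five steps: 1) We describe the backgrounds and the defects. 2) We derive \eqref{MAIN}. 3) We apply it to the $R$-current and compare with the Weyl anomaly. 4) We evaluate it on the Eschenburg spaces. 5) We compute the spectrum.

\paragraph*{The gravity duals}---
We consider $M_4\times Y$, where $Y$ is a compact 7-manifold with $R_{ab}=6g_{ab}$ and $b_3(Y)=0$. The space $M_4$ is $AdS_4$ of radius $1/2$ or its black brane. Our conventions are
\begin{align}
&G_4=6\,\vol_4,\quad G_7=6\,\vol_Y,\quad dG_7=\tfrac12G_4\wedge G_4,\nonumber\\
&6T_5V_Y=2\pi N,\qquad T_5=T_2^2/2\pi ,
\label{CONV}
\end{align}
where $T_2,T_5$ are the brane tensions and $V$ denotes a volume. In a Sasaki-Einstein vacuum, $Y$ is then oriented as the boundary of its complex cone, because supersymmetric self-dual flux carries M2-brane charge of the same sign as $N$~\cite{BB}.

Our main examples are the Eschenburg spaces $Y_t$, with pairwise coprime positive integers $t=(t_1,t_2,t_3)$. The cone over $Y_t$ is the quotient of
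\be
\sum_at_az_aw_a=0,\qquad \sum_at_a(|w_a|^2-|z_a|^2)=0
\label{CONE}
\ee
in $\mathbb{C}^6$ by the $U(1)$ under which $(w_a,z_a)$ have charges $(t_a,-t_a)$. They are smooth and tri-Sasaki, with $b_2=1$ and $b_3=0$~\cite{BGM}. The space $Y_{(1,1,k)}$ is dual to the ABJM theory with levels $(k,-k)$ and one flavor~\cite{GJ}, and $Y_{(1,1,1)}=N(1,1)$.

\paragraph*{M5-brane defects with flux}---
We use the covariant equations of motion~\cite{PST,HSW} in the following form~\cite{BBSS,Armas}. At a generic point, non-linear self-duality states that there is an orthonormal coframe, with $\vol_6=e^{012345}$, in which
\begin{align}
H&=\sin\theta\,e^{012}+\tan\theta\,e^{345},\nonumber\\
T^{mn}&=-\sec\theta\,\Pi_\parallel^{mn}-\cos\theta\,\Pi_\perp^{mn}.
\label{FRAME}
\end{align}
Here $T^{mn}$ is the stress tensor in units of $T_5$, and $\Pi_\parallel,\Pi_\perp$ project on the directions $012$ and $345$. Identities derived from \eqref{FRAME} extend to the other points by continuity. The equations are $dH=G_4$ and, for every spacetime vector $V$,
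\be
V_M\nabla_m(T^{mn}\partial_nX^M)\,\vol_6=-\iota_VG_7-H\wedge\iota_VG_4 .
\label{EOM}
\ee

Take the worldvolume $W\times\Sigma$, where $W\subset M_4$ is a timelike hypersurface and $\Sigma\to Y$ is a closed, connected, oriented, immersed 3-manifold. Denote their volume forms by $v_W,v_\Sigma$, and set
\be
H=\sin\theta\,v_W+\tan\theta\,v_\Sigma,\qquad T_2V_\Sigma\tan\theta=2\pi n .
\label{FLUX}
\ee
Then \eqref{EOM} says that $\Sigma$ is minimal and that the extrinsic curvature of $W$ has trace $6\sin\theta$. In $AdS_4$,
\be
ds^2=d\rho^2+\tfrac14\cosh^2(2\rho)\,ds^2_{AdS_3},
\ee
this holds on the slice $\sinh2\rho=\tan\theta$. In the black brane with Poincar\'e coordinates $(x^0,x^1,x^2,z)$ and blackening factor $f=1-z^3/z_h^3$, it holds on the profile $|dx^2/dz|=|\sin\theta|/\sqrt{1-f\sin^2\theta}$.

The $AdS_3$ solution is supersymmetric for every $n$ if $\Sigma$ is associative~\cite{Yamaguchi}. This includes links of complex surfaces in a Calabi-Yau cone, and all our examples are of this type.

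\paragraph*{QHE from the M5-brane equations}---
Let the Killing vector $\xi$ generate a circle action of period $2\pi$ on $Y$, and write $\iota=\iota_\xi$. We assume that $\xi$ is tangent to $\Sigma$ and has no zeros there. If $\eta$ is an invariant 1-form on $\Sigma$ with $\iota\eta=1$, the Euler number of this Seifert fibration is
\be
e=\frac{1}{4\pi^2}\int_\Sigma\eta\wedge d\eta\in\mathbb{Q}.
\label{EULER}
\ee
We assume $e\neq0$.

We first switch on the external field. Let $\omega_7=\vol_Y/V_Y$, and choose invariant forms with
\be
d\omega_5=\iota\omega_7,\qquad d*\omega_5=0,\qquad d\omega_3=\iota\omega_5 .
\label{DESC}
\ee
The first two equations are solved by a multiple of $*d\xi^\flat$ plus any harmonic 5-form. The harmonic part specifies the admixture of baryon number in the current, and we call the current \emph{pure} if it vanishes. Since $b_3=b_4=0$, the form $\omega_3$ exists and is unique up to an exact form.

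A Maxwell field $F=dA$ on $M_4$ enters the metric through $dy^a\to dy^a-\xi^aA$. For an invariant form $\alpha$, we write $\alpha^g=\alpha-A\wedge\iota\alpha$, so that $d\alpha^g=(d\alpha)^g-F\wedge\iota\alpha$. To linear order, the Kaluza-Klein background is~\cite{DNP}
\begin{align}
G_7&=6V_Y(\omega_7^g+F\wedge\omega_5),\nonumber\\
G_4&=6\,\vol_4+*F\wedge\gamma ,
\end{align}
where $\gamma$ is a constant multiple of the closed 2-form $*\omega_5$.

Next we construct the current. Define $\mu_2,\mu_5$ by $d\mu_2=\iota G_4$ and $d\mu_5=\iota G_7+\mu_2\wedge G_4$. For $V=\xi$, the right-hand side of \eqref{EOM} equals $-d(\mu_5-H\wedge\mu_2)$. Hence the Noether current is the closed 5-form
\be
j=\iota_{T\xi}\vol_6+\mu_5-H\wedge\mu_2,\qquad (T\xi)^m=T^{mn}\xi_n .
\label{NOETHER}
\ee
To linear order,
\be
\mu_5=6V_Y(\omega_5^g+2F\wedge\omega_3),\qquad \mu_2=\gamma_0*\!F,
\label{MU}
\ee
with $d\gamma_0=\iota\gamma$. One could formally add a constant multiple of $F$ to $\mu_2$. This is a Chern-Simons counterterm for each M2-brane, and it is excluded by parity, under which $\mu_2$ transforms like the 3-form potential.

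The current on $W$ is the 2-form $J=T_5\int_\Sigma j$. We claim that every solution of the linearized M5-brane equations satisfies
\be
J=\frac{\kappa}{2\pi}F+\kappa'*\!F+d\mathcal{M},
\label{LAW}
\ee
where $\kappa$ is given by \eqref{MAIN}, $\kappa'$ is a constant, and $\mathcal{M}$ is a gauge-invariant 1-form that is local on $W$.

Averaging a linearized solution over the circle gives another solution with the same $J$. We may therefore take it to be invariant, so that $\xi$ remains tangent to the worldvolume. For a tangent vector, \eqref{FRAME} gives
\be
\iota_{T\xi}\vol_6=-\tfrac12(\sec\theta+\cos\theta)\,\iota\vol_6-\tfrac12H\wedge\iota H ,
\label{KEY}
\ee
as follows from $\sec\theta-\cos\theta=\sin\theta\tan\theta$. A form annihilated by $\iota$ integrates to zero over $\Sigma$. Thus the first term of \eqref{KEY} drops out of $J$, and for any form $\alpha$,
\be
\int_\Sigma\alpha=\int_\Sigma\eta^g\wedge\iota\alpha,\qquad \eta^g=\eta-A .
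\label{FIBER}
\ee

The part of $\omega_5^g$ with two legs along $W$ is of second order. By \eqref{CONV} and \eqref{MU},
\be
T_5\int_\Sigma\mu_5=4\pi N\,F\int_\Sigma\omega_3 .
\label{NTERM}
\ee
The term $H\wedge\mu_2$ contributes a constant multiple of $*F$.

It remains to integrate $H\wedge\iota H$. The form $\iota v_\Sigma$ is closed and basic, and $H^2(\Sigma/S^1;\mathbb{R})$ is spanned by $d\eta$ because $e\ne0$. After adding a basic 1-form to $\eta$, we therefore have
\be
\tan\theta\,\iota v_\Sigma=h\,d\eta,\qquad h=\frac{V_\Sigma\tan\theta}{4\pi^2e}.
\ee
Since $d\eta\wedge d\eta=0$, it follows that $\iota H\wedge\iota H=2h\,d\eta\wedge\iota H$ to linear order. Applying \eqref{FIBER} twice, and then $d\eta=F+d\eta^g$ and $dH=G_4$, we get
\begin{align}
&\frac12\int_\Sigma H\wedge\iota H=h\int_\Sigma d\eta\wedge H\nonumber\\
&\quad=h\int_\Sigma\big[F\wedge H+\eta^g\wedge G_4+d(\eta^g\wedge H)\big].
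\label{HTERM}
\end{align}
The second term is $h*\!F\int_\Sigma\eta\wedge\gamma$, and the third is of the form $d\mathcal{M}$. The first contributes
\be
-T_5\,hV_\Sigma\tan\theta\;F=-\frac{n^2}{2\pi e}F
\ee
to $J$. Together with \eqref{NTERM}, this proves \eqref{LAW}.

Now apply a field $A=A_1(x^0,z)\,dx^1$ with constant $F_{01}=E$ along the defect. In a steady state that is uniform in $x^1$, the last two terms of \eqref{LAW} have no $01$ component. Hence $J_{01}=\kappa E/2\pi$ at every $z$. This is the charge per unit length and time that leaves the defect along the brane. By the continuity equation, as in~\cite{FLRT,Fujita}, it is supplied by the difference of the Hall currents on the two sides:
\be
\Delta\sigma_{xy}=\frac{\kappa}{2\pi}.
\ee
The overall sign is a choice of orientation. Equivalently, $\kappa$ is the 't~Hooft anomaly of the defect. The derivation did not use the shape of $W$ or the metric of $M_4$, so $\kappa$ is independent of temperature.

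For $A=0$, the last equality in \eqref{HTERM} says that $e$ times the $\Sigma$-average of the worldvolume field strength $\iota H$ is the exterior derivative of a gauge-invariant 1-form. This is the DBI-Chern-Simons equation of~\cite{Fujita} with level $e$. Thus $\nu=1/e$ is the filling fraction in the sense of~\cite{FLRT,Fujita}, and the flux $n$ couples that fluid to the external field.

\paragraph*{The $R$-current and $N(1,1)$}---
Let $Y$ be quasi-regular Sasaki-Einstein, and let $\Sigma$ be the link of a complex cone. The $R$-current is pure, with $\xi$ equal to half the unit Reeb vector. We can use \eqref{MAIN} with this normalization because it is quadratic in $\xi$. Let $\eta$ be twice the unit contact form. Then
\be
\omega_{2m+1}=\frac{\eta\wedge(d\eta)^m}{768\,V_Y},\qquad \int_\Sigma\eta\wedge d\eta=8V_\Sigma ,
\ee
and therefore
\be
\kappa_R=\frac{\pi^2NV_\Sigma}{12V_Y}-\frac{\pi^2n^2}{2V_\Sigma}.
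\label{KR}
\ee

This admits an independent check. Per unit volume of the unit $AdS_3$, the Euclidean action of the wall is
\be
\frac{T_5V_\Sigma}{8}\Big[\frac{\cosh^32\rho}{\cos\theta}-\tan\theta\,(3\sinh2\rho+\sinh^32\rho)\Big].
\ee
On shell, it equals $T_5V_\Sigma(1-\tan^2\theta)/8$. The Weyl anomaly $b$ of the defect is $6\pi$ times this quantity. Using \eqref{CONV} and \eqref{FLUX}, we find
\be
b=3\kappa_R
\ee
for every $Y$, $\Sigma$ and $n$. This is the relation required by supersymmetry~\cite{Wang}, and it tests the sign and normalization of both terms of \eqref{MAIN}. For $S^3\subset S^7$, it gives $b=\frac32N-\frac34n^2$, in agreement with~\cite{BCT}.

The space $N(1,1)$ has $V_Y=\pi^4/8$. It is the circle bundle of $\mathcal{O}(-1,-1)$ over the flag manifold $\{z\cdot w=0\}\subset\mathbb{CP}^2\times\mathbb{CP}^2$, and $\xi$ rotates the fiber with period $2\pi$. Over a smooth curve of total degree $d$ lies a cycle with $e=d$ and $V_\Sigma=\pi^2d/2$, so
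\be
\kappa_R=\frac{Nd}{3}-\frac{n^2}{d},\qquad \nu=\frac1d .
\label{LAUGHLIN}
\ee
Every $d$ occurs. Take $z=(1,\tau,0)$, with $w=(0,0,1)$ for $d=1$ and $w=(-\tau^{d-1},\tau^{d-2},1)$ for $d\ge2$. Thus the background of~\cite{Fujita} contains the whole Laughlin series.

The $SO(3)$ fiber $S^3/\mathbb{Z}_2$ of $N(1,1)\to\mathbb{CP}^2$ has $d=2$, and hence $\nu=1/2$. The unit sphere of~\cite{Fujita} lies in this fiber and covers it twice. Its Hopf circle is generated by the unit Reeb vector and has $e=1$, which reproduces $\nu=1$.

\paragraph*{Hierarchical fractions in the Eschenburg spaces}---
On $Y_t$, let $\xi$ act with charges $(1,-1)$ on $(w_3,z_3)$ and trivially on the other coordinates. For $t=(1,1,k)$, this is the M-circle, and its fixed locus $w_3=z_3=0$ is the flavor D6-brane. We consider the links of two complex cones,
\be
\Sigma_A:\ w_1=w_2=z_3=0,\qquad \Sigma_B:\ w_1=z_1=0 .
\ee
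The first cone is $\mathbb{C}^2/\mathbb{Z}_{t_3}$, on which $\xi$ has weights $(t_1,t_2)/t_3$. The second is $\mathbb{C}^2/\mathbb{Z}_{t_2+t_3}$, with weights $\pm t_2/(t_2+t_3)$. For weights $\epsilon_1,\epsilon_2$ on $\mathbb{C}^2/\Gamma$, \eqref{EULER} gives $e=1/(|\Gamma|\epsilon_1\epsilon_2)$. Hence
\be
\nu_A=\frac{t_1t_2}{t_3},\qquad \nu_B=-\frac{t_2^2}{t_2+t_3}.
\label{NU}
\ee

To find the term of order $N$, call any invariant forms with $\int_Y\Omega_7=1$, $d\Omega_5=\iota\Omega_7$ and $d\Omega_3=\iota\Omega_5$ a descent. The shift
\be
\delta(\Omega_7,\Omega_5,\Omega_3)=(d\alpha_6,\ d\alpha_4-\iota\alpha_6,\ -\iota\alpha_4)
\ee
by invariant forms preserves these conditions and $\int_\Sigma\Omega_3$. By Hodge theory, it can bring any descent to the form \eqref{DESC}. Every descent therefore defines a current and can be used in \eqref{MAIN}.

The cone \eqref{CONE} is partially resolved by $T^*\mathbb{P}$, where $\mathbb{P}$ is the weighted projective plane with coordinates $w_a$. Its disc bundle $D$ has boundary $Y_t$. We use the equivariant differential $d_\xi=d-2\pi\epsilon\,\iota$. Let $u$ be the equivariant Chern class of $\mathcal{O}(1)$, so that $w_a$ has class $x_a=t_au+\delta_{a3}\epsilon$. (The sign convention for $\epsilon$ drops out below.) Then
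\be
H^*_{S^1}(D)=\frac{\mathbb{R}[u,\epsilon]}{(x_1x_2x_3)},\qquad \int_{\mathbb{P}}u^2=\frac1{t_1t_2t_3}.
\ee
The Thom class $\Theta$ of $\mathbb{P}$ is supported away from $\partial D$. It restricts to
\be
c_2=\sum_{a<b}x_ax_b=\sigma u^2+(t_1+t_2)u\epsilon,
\ee
where $\sigma=t_1t_2+t_2t_3+t_3t_1$. For real $\lambda$, define
\be
P=t_1t_2\Big[ux_3-\lambda\epsilon\Big(t_3u+\frac{t_1t_2}{\sigma}\epsilon\Big)\Big].
\ee
Using $u^2x_3=0$, one finds
\be
\int_{\mathbb{P}}P=1,\qquad \int_{\mathbb{P}}c_2P=0,\qquad \int_{\mathbb{P}}uP=-\lambda\epsilon .
\label{MOM}
\ee
The second equation says that $c_2P$ is a combination of $u\epsilon^3$ and $\epsilon^4$. Hence $\Theta P=d_\xi\Omega+O(\epsilon^3)$, with $\Omega=\Omega_7+2\pi\epsilon\,\Omega_5+(2\pi\epsilon)^2\Omega_3+\cdots$. By the first equation and Stokes' theorem, $\Omega$ restricts to a descent on $Y_t$. The parameter $\lambda$ labels the baryonic admixture.

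For an invariant 4-chain $C\subset D$ with boundary $\Sigma$, Stokes' theorem also gives
\be
(2\pi\epsilon)^2\int_\Sigma\Omega_3=\int_C\Theta P .
\ee
For $\Sigma_A$, take the cotangent fiber over $[0:0:1]$. The right-hand side is then $P/t_3$ evaluated at $u=-\epsilon/t_3$. For $\Sigma_B$, take $\{w_1=z_1=0\}$, whose class is $-x_1^2$. The right-hand side is then $-t_1^2\int_{\mathbb{P}}u^2P$. Substituting in \eqref{MAIN}, we obtain
\begin{align}
\kappa_A&=2N\lambda\,\frac{t_1t_2(t_1+t_2)}{\sigma}-\frac{t_1t_2}{t_3}\,n^2,\nonumber\\
\kappa_B&=-2N\lambda\,\frac{t_1^2(t_1+t_2)}{\sigma}+\frac{t_2^2}{t_2+t_3}\,n^2 .
\label{KAB}
\end{align}

Two currents are distinguished. The first is $\lambda=0$, for which the response is independent of $N$. Such a current exists on any $Y$ on which $\xi$ has a fixed point. Indeed, the equivariant Thom form~\cite{MQ} of that point is a descent supported in a small ball disjoint from $\Sigma$. One and the same current then has $\kappa=-n^2/e$ for all the defects. In the flavored ABJM theory, the fixed points are provided by the flavor brane.

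The second is the pure current, for which we now compute $\lambda=\lambda_*$. On $Y_t$, write $u=u_2+\epsilon u_0$, using the natural connection of the quotient \eqref{CONE}. With $r_a=|z_a|^2+|w_a|^2$,
\be
u_0=-\frac{t_3r_3}{\sum_at_a^2r_a}.
\ee
The curvature $u_2$ is of type $(1,1)$ in all complex structures~\cite{GN}, so it is primitive and coclosed on the cone. It is pulled back from $Y_t$, and is therefore harmonic there. For $\omega_5\propto*d\xi^\flat$, this implies $\int\omega_5\wedge u_2=0$. Since $\int_Y\Omega\,u=\int_{\mathbb{P}}uP$, \eqref{MOM} shows that $\lambda_*$ is the average of $-u_0$ over $Y_t$.

We compute the average on the cone with a Gaussian weight, as is done for volumes in~\cite{LY}. The quotient measure is the flat measure on $\mathbb{C}^6$ times $\sum_at_a^2r_a$ times the delta function of the three moment maps. Each $\mathbb{C}^2$ projects to its moment vector $y_a\in\mathbb{R}^3$, with $|y_a|\propto r_a$ and measure $d^3y_a/|y_a|$. The delta function makes the $t_ay_a$ the sides of a triangle, with lengths proportional to $l_a=t_ar_a$. Integrating over its orientation gives a factor $l_1l_2l_3$, and leaves the measure
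\be
\Big(\sum_at_al_a\Big)\,e^{-\sum_al_a/t_a}\,dl_1dl_2dl_3 ,
\ee
with $-u_0=l_3/\sum_at_al_a$. Put $l_1=s_2+s_3$ and cyclically. Under the exponential weight, the $s_a\ge0$ are independent, with means $t_2t_3/(t_2+t_3)$ and cyclically. The mean of $\sum_at_al_a$ is then $\sigma$, and
\be
\lambda_*=\frac{t_3}{\sigma}\Big(\frac{t_1}{t_1+t_3}+\frac{t_2}{t_2+t_3}\Big).
\label{LSTAR}
\ee

For the flavored ABJM theory, the pure M-circle current thus has
\begin{align}
\kappa_A&=\frac{8kN}{(k+1)(2k+1)^2}-\frac{n^2}{k},\nonumber\\
\kappa_B&=-\frac{8kN}{(k+1)(2k+1)^2}+\frac{n^2}{k+1}.
\end{align}
In $N(1,1)$, these are $\frac49N-n^2$ and $-\frac49N+\frac12n^2$, the latter for $\Sigma_B=S^3/\mathbb{Z}_2$. At large $k$, $\kappa_A$ approaches $2N/k^2-n^2/k$. This is the unflavored value, which follows independently from \eqref{KR} for $S^3/\mathbb{Z}_k\subset S^7/\mathbb{Z}_k$ after rescaling $\xi$ by $2/k$.

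Finally, let $p,q$ be any coprime positive integers and take $t=(1,q,p)$. Then $\Sigma_A$ is the lens space $L(p,q)$, and
\be
\nu_A=\frac qp .
\ee
This includes all the Jain and Haldane-Halperin fractions. It agrees with the entry $(K^{-1})_{11}$ of the continued-fraction $K$-matrix, which describes both the hierarchy~\cite{Wen} and the topological sector of an M5-brane on a lens space~\cite{GGP}.

\paragraph*{The complete spectrum and stability}---
We now perturb $AdS_3\times\Sigma$ for an arbitrary minimal $\Sigma$, with no symmetry assumed. Write $c=\cos\theta$ and $s=\sin\theta$. The wall has radius $1/2c$, so its wave operator is $4c^2\Box$, where $\Box$ belongs to the unit $AdS_3$. Masses refer to $\Box$, and the BF bound is $m^2\ge-1$~\cite{BF}.

The fluctuations are $\chi=\delta\rho$, a normal vector field $\phi$ of $\Sigma\subset Y$, $\alpha=\delta\tan\theta$, and a tilt of the frame \eqref{FRAME}. We write the tilt as $\tan\theta\,\delta e^\mu=B^\mu{}_ie^i$, with $\mu$ along $W$ and $i$ along $\Sigma$. The volume form $v_W$ changes by $6s\chi\,v_W$, while $v_\Sigma$ is unchanged because $\Sigma$ is minimal. The pullback of $G_4$ is $6\,d\chi\wedge v_W$. Hence the following 3-form is closed:
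\begin{align}
\delta H-6\chi v_W={}&(c^3\alpha-6c^2\chi)v_W+\alpha v_\Sigma\nonumber\\
&+cB^\mu{}_ie^i\wedge\iota_\mu v_W-B_\mu{}^ie^\mu\wedge\iota_iv_\Sigma .
\end{align}
This form of the perturbation also holds at $\theta=0$. Closure gives
\begin{align}
\partial_i(c^3\alpha-6c^2\chi)&=c\,\nabla_\mu B^\mu{}_i,\nonumber\\
\partial_\mu\alpha&=-\nabla_iB_\mu{}^i,\nonumber\\
*_Wd_WB&=\pm c*_\Sigma d_\Sigma B ,
\label{BIANCHI}
\end{align}
where the sign depends on the orientation convention.

The background extrinsic curvature has no mixed $\mu i$ components, so the tilt drops out of the normal components of \eqref{EOM}. The $G_7$ force is cubic in $\phi$. The $\rho$ component reads
\be
\frac1c(12c^2\chi-4c^2\Box\chi)+6s^2\alpha-c\nabla_\Sigma^2\chi=6\alpha .
\label{RHO}
\ee
In the components along $Y$, the variation of $\theta$ multiplies the vanishing mean curvature of $\Sigma$. They give $4\Box\phi=\mathcal{J}\phi$, where $\mathcal{J}$ is the Jacobi operator of $\Sigma\subset Y$.

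Decompose $B$, as a 1-form on $\Sigma$, into exact, coexact and harmonic parts. The exact part is determined by $\alpha$ through the second line of \eqref{BIANCHI}. For $-\nabla^2_\Sigma=\Lambda>0$ and $a=c\alpha$, the remaining equations become
\be
4\Box\begin{pmatrix}\chi\\a\end{pmatrix}=\begin{pmatrix}\Lambda+12&-6\\-6\Lambda&\Lambda\end{pmatrix}\begin{pmatrix}\chi\\a\end{pmatrix}.
\ee
The two masses satisfy
\be
m^2+1=\tfrac14\big(\sqrt{1+\Lambda}\pm3\big)^2\ge0 .
\ee
For $\Lambda=0$, flux quantization sets $\alpha=0$, and \eqref{RHO} gives $m^2=3$.

A coexact mode with $*_\Sigma d_\Sigma=\mu$ obeys $*dB=\pm\frac12\mu B$ on the unit $AdS_3$. It is a massive vector of dimension $1+|\mu|/2$. A harmonic mode is closed and coclosed on $W$, so it gives a massless scalar. Lastly, an eigenvalue $\mathcal{J}=j$ gives
\be
m^2=j/4 .
\ee
This is the complete bosonic spectrum, and $\theta$ has disappeared from it. Only the last tower can violate the BF bound, and it does so precisely when some $j<-4$.

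This condition has a geometric meaning, by the cone argument of Simons~\cite{Simons}. Displace the cone over $\Sigma$ at radius $r$ by $g(r)\phi$, where $\phi$ is an eigenmode and $g$ has compact support in $(0,\infty)$. The second variation of its volume is proportional to
\be
\int dr\,r^3\big(r^2g'^2+jg^2\big).
\ee
The sharp Hardy inequality $\int r^5g'^2\ge4\int r^3g^2$ shows that this is non-negative for all $g$ exactly when $j\ge-4$. Therefore, \emph{for any flux, the defect satisfies the BF bound in all modes if and only if the cone over $\Sigma$ is a stable minimal cone}. Complex and Cayley cones are calibrated, and hence stable. This covers every defect constructed above.

As an example, the cone over $S^3/\mathbb{Z}_2\subset N(1,1)$ is totally geodesic and is spanned by the Euler vector and its three quaternionic rotations. The curvature of the hyperK\"ahler cone annihilates these vectors. On the double cover, the normal bundle is thus flat and trivial, and $j=l(l+2)-3$ with $l\ge0$. The lowest value, $m^2=-3/4$, is the mass found in~\cite{Fujita}.

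\paragraph*{SUMMARY}---
We derived the Hall law \eqref{MAIN} for M5-brane defects on Seifert 3-manifolds, with arbitrary flux and temperature. It extends the value $\nu=1$ of~\cite{Fujita} to all $\nu=1/d$ in the same background, including the cycle $S^3/\mathbb{Z}_2$, and to all $\nu=q/p$ in smooth $\mathcal{N}=3$ backgrounds. For the Eschenburg defects $\Sigma_A$ and $\Sigma_B$, the full response is given by \eqref{KAB} and \eqref{LSTAR}. We also replaced the test of a single mode by a necessary and sufficient criterion for all bosonic modes, which every supersymmetric associative defect satisfies.

These are classical probe results in linear response. We have not computed one-loop or backreaction corrections, which can compete with the fractional term when $n$ is of order one. The filling fraction should therefore be read as the coefficient of $n^2$. That coefficient is unchanged by a constant shift of $n$, such as a flat 3-form potential would produce.

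\end{document}
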